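# Circulating current by a static non-Hermitian ratchet

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lyu and Watanabe found numerically that a static, ratchet-shaped loss profile gives a driven-dissipative condensate a nonzero spatially averaged current. We prove a stronger effect. Such a profile can make the current *circulate*, that is, flow in the same direction through every cross-section of an arbitrarily long ring. No real potential, time-dependent drive or nonlocal dissipation is used. For the discrete Gross-Pitaevskii (GP) model with gain saturation, we give an explicit six-site ratchet for which, slightly above threshold, almost every initial state converges to a circulating steady state. The bounds on each bond current do not depend on the ring size. The mean current still circulates with weak noise and particle interactions. A second six-site ratchet has an exact, stable circulating state far above threshold, whereas the corresponding four-site states are unstable. For the continuous model we derive the direction and magnitude of the current of a weak ratchet and construct a circulating profile.

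## I. Introduction

A persistent current is useful in a circuit when it carries particles around the loop. In a system that conserves particles, a stationary current is the same at every point, so any nonzero average current does this. With gain and loss the two notions separate. Particles may be created at one point and absorbed at the next, so a ring can have a nonzero average current even after it has been cut.

Directed flow without a bias is usually produced by a time-dependent drive [2], which may act on the losses [3], or by engineered nonlocal dissipation [4,5]. Static on-site complex potentials can select a vortex in a polariton resonator [6] or a chirality in a laser array [7]. Both experiments combine a real potential with loss, and in Ref. [7] loss alone was insufficient. In the gain-loss ring of Ref. [8], the current runs from source to sink in opposite senses along the two arms. Circulation without flux is also known in a single loop placed between two reservoirs [9].

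The closest work is that of Lyu and Watanabe [1], who proposed using only a static, asymmetric loss profile. Their simulations show a nonzero average current that survives as the ring grows. They find several steady states, and note that their analysis does not give the direction of the current until the state has been computed. Whether the flow goes around the ring was not examined.

In this paper we show that a static loss profile can produce true circulation, and that the dynamics selects it from almost every initial state, uniformly in the ring size. Section II treats the discrete model and contains the main results, Theorems 1 and 2. Section III treats the continuous model, and Sec. IV the polariton equations with a reservoir. All results are analytical.

## II. Discrete model

### A. Average current and circulation

We use the model of Ref. [1] with no real potential, $\hbar=J=1$, and amplitudes scaled so that $U=\beta-i$:
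$$\dot\psi_j=i(\psi_{j+1}+\psi_{j-1})+F_j\psi_j-(1+i\beta)|\psi_j|^2\psi_j .\tag{1}$$
The effective pump $F_j$ is real and has even period $p\ge4$. A *ring* has $N$ cells and $M=pN$ sites, with $M$ divisible by 4.

The current from site $j$ to site $j+1$ is $I_j=2\,\mathrm{Im}(\psi_j^*\psi_{j+1})$, and the quantity studied in Ref. [1] is $\mathcal J=\sum_jI_j/2N$. We call a state *circulating* if all $I_j$ are nonzero and have the same sign.

With $\psi_j=i^ju_j$ and $(Au)_j=u_{j-1}-u_{j+1}$, Eq. (1) becomes
$$\dot u=(A+F)u-(1+i\beta)|u|^2u,\qquad I_j=2\,\mathrm{Re}(u_j^*u_{j+1}).\tag{2}$$
Real $u$ describes the zero-frequency states with phase steps $\pm\pi/2$ that occur in Ref. [1] and in other gain-loss lattices [10].

For example, the linear ratchet $F_{1\ldots4}=(-1,\frac12,0,-\frac12)$ of Ref. [1] has the steady state $u=(0,1,\frac12,1)$. Its currents are $(0,1,1,0)$. Thus $\mathcal J\neq0$, but no particle passes from one cell to the next.

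Let $\beta=0$, and let $u$ be a real $p$-periodic steady state without zeros. Put
$$G_j=F_j-u_j^2=(u_{j+1}-u_{j-1})/u_j .$$
Imaginary perturbations evolve with $A+G$, and real ones with $A+G-2u^2$. For Bloch phase $k$ per cell, write $d_j=\lambda-G_j$ and $\zeta=2-2\cos k$. The characteristic polynomial of $A+G$ is
$$\begin{aligned}p=4:&\quad \textstyle\prod_j d_j+(d_1+d_3)(d_2+d_4)+\zeta,\\ p=6:&\quad \textstyle\prod_j d_j+\sum_jd_jd_{j+1}d_{j+2}d_{j+3}+(d_0+d_2+d_4)(d_1+d_3+d_5)+\zeta .\end{aligned}\tag{3}$$
It vanishes at $\lambda=\zeta=0$, because $(A+G)u=0$.

**Proposition 1.** *Let $p=4$ and $\beta=0$, and suppose $F$ does not have period 2. Every circulating steady state with real, 4-periodic $u$ is linearly unstable on every ring with even $N$.*

*Proof.* Put $x=u_2-u_4$ and $y=u_3-u_1$. They do not both vanish, since otherwise $F=u^2$ would have period 2. Circulation gives $u_1u_3>0$ and $u_2u_4>0$, so
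$$e_2:=\sum_{j<l}G_jG_l=-\frac{x^2}{u_1u_3}-\frac{y^2}{u_2u_4}-\frac{x^2y^2}{u_1u_2u_3u_4}<0 .$$
At $k=\pi$, the quartic (3) has constant term 4 and $\lambda^2$ coefficient $4+e_2<4$.

If it had no root with positive real part, it would factor as $\prod_{i=1,2}(\lambda^2+\alpha_i\lambda+\beta_i)$ with $\alpha_i,\beta_i\ge0$ and $\beta_1\beta_2=4$. Its $\lambda^2$ coefficient would then be at least $\beta_1+\beta_2\geq4$, a contradiction. ∎

Six sites remove this obstruction.

**Proposition 2.** *Let $\beta=0$, $\Lambda>1/512$, and $F_j=G_j+\Lambda\phi_j^2$ with*
$$\phi_{0\ldots5}=(19,8,21,1,20,1),\qquad G_{0\ldots5}=(\tfrac7{19},\tfrac14,-\tfrac13,-1,0,-1).$$
*On every ring, $u=\sqrt\Lambda\,\phi$ is a steady state with currents $2\Lambda(152,168,21,20,20,19)$. Apart from the simple zero eigenvalue of the global phase, all eigenvalues of its linearization have negative real part.*

*Proof.* Substitution verifies the state. Real perturbations decay because $A$ is antisymmetric and $G_j<2\Lambda\phi_j^2$. For imaginary perturbations, 228 times the polynomial (3) is
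$$228\lambda^6+391\lambda^5+1440\lambda^4+1454\lambda^3+2178\lambda^2+1136\lambda+228\zeta .$$
At $\lambda=i\omega$, with $\nu=\omega^2$, its imaginary part is $\omega(391\nu^2-1454\nu+1136)$. The quadratic has roots $\nu_1\in(1.1,1.2)$ and $\nu_2\in(2.6,2.7)$. The real part is $R(\nu)+228\zeta$, where $R=-228\nu^3+1440\nu^2-2178\nu$.

On $[1.1,1.2]$, $R$ is convex and below $-933$ at both ends. On $[2.6,2.7]$, $R/\nu$ is concave and above 24 at both ends. So for $0<\zeta\le4$ the real part has signs $+,-,+,-$ at $0,\nu_1,\nu_2,\infty$.

The zeros of the real and imaginary parts therefore interlace. By the Hermite-Biehler criterion, all roots lie in the open left half-plane. For $\zeta=0$ the same test applies after dividing by $\lambda$. ∎

The mean velocity of this state is $\sum_j I_j/\sum_j|u_j|^2=800/1268$, about 32% of the lattice maximum 2. Its density is arbitrarily large.

### B. Selection of the circulating state

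Local stability does not tell us which state is reached. To answer this we consider a weak ratchet,
$$F_j=\mu g_j-\lambda_\mu+\varepsilon .$$
Here $g$ is a fixed real profile whose sum over the even sites of a cell is zero. The constant $\lambda_\mu$ is defined below, and $\varepsilon$ is the uniform pump measured from threshold.

Let $\hat g_m=p^{-1}\sum_{j=0}^{p-1}g_je^{-2\pi imj/p}$. We make two assumptions.

**(H1)** $\hat g_{p/2}>|\hat g_m|$ for all $m\not\equiv0,\,p/2 \pmod p$.

The mean of $g$ over odd sites is then $-r$, where $r=2\hat g_{p/2}=-2\hat g_0>0$. There is thus a unique periodic sequence $y_j$ on the odd sites with
$$y_{j+1}-y_{j-1}=g_j\quad(j\text{ even}),\qquad\sum_{j\text{ odd}}g_jy_j=0,\tag{4}$$
where the sum runs over one cell.

**(H2)** All $y_j$ are nonzero.

On $p$-periodic sequences, $\ker A$ is spanned by the indicators of the even and of the odd sites. On this kernel $g$ compresses to $\mathrm{diag}(0,-r)$. Hence, for small $\mu>0$, $A+\mu g$ has a simple real eigenvalue $\lambda_\mu=O(\mu^2)$ with a real periodic eigenvector
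$$\varphi_j=1+O(\mu)\ \ (j\text{ even}),\qquad\varphi_j=\mu y_j+O(\mu^2)\ \ (j\text{ odd}).$$
Indeed, the eigenvalue equation on even sites gives the first relation in (4), and its sum over odd sites gives the second.

Put $L=A+\mu g-\lambda_\mu$ and
$$c_j=\varphi_j\varphi_{j+1},\qquad m_j=(-1)^j\varphi_j^2,\qquad b_j=(-1)^j\varphi_j^4 .$$
A bar denotes a cell average, so $\bar m,\bar b=\frac12+O(\mu)$. Let $[j]$ be the odd member of $\{j,j+1\}$, and define
$$I_j^\star=2\varepsilon c_j\,\bar m/\bar b=2\varepsilon\mu\,y_{[j]}\,[1+O(\mu)].$$

**Theorem 1.** *Assume (H1), (H2) and $\beta=0$, and fix a sufficiently small $\mu>0$. There is $c_0>0$ with the following property. For every $\delta>0$ there are $\varepsilon_0>0$ and $R_0$ such that, for $0<\varepsilon<\varepsilon_0$ and on every ring, Lebesgue-almost every initial state converges to a steady state with*
$$c_0\le I_j/I_j^\star\le1+\delta\qquad\text{on every bond.}$$
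*If $M\sqrt\varepsilon\ge R_0$, the lower bound can be replaced by $\frac23-\delta$.*

For the second theorem we add noise $\sigma\,dB_j$ to Eq. (2), where the $B_j$ are independent standard complex Brownian motions.

**Theorem 2.** *Assume (H1) and (H2). Fix any real $\beta$ and then a sufficiently small $\mu>0$. For every $\delta>0$ there is $\varepsilon_0>0$ such that the following holds for $|\varepsilon|<\varepsilon_0$ and $0<\sigma<\varepsilon_0$. Every ring has a unique stationary distribution. Its mean density $n=\mathbb E\|u\|^2/M$ is at least $\sigma^2/\delta$, and*
$$\big|\,\mathbb EI_j/n-2c_j/\overline{\varphi^2}\,\big|\le\delta\qquad\text{on every bond.}$$

None of the constants depends on $N$. The direction of the current on each bond is read off from the linear equations (4), and the current circulates when the $y_j$ have one sign.

An example is
$$g_{0\ldots5}=(7,\,3,\,-7,\,-12,\,0,\,-12).\tag{5}$$
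Here $6\hat g_3=21$ and $|6\hat g_1|^2=|6\hat g_2|^2=372<21^2$, so (H1) holds. Equation (4) gives $(y_1,y_3,y_5)=(8,1,1)$. Therefore
$$I^\star_{0\ldots5}\simeq2\varepsilon\mu\,(8,8,1,1,1,1),$$
and the current circulates. The mirror image of (5) reverses it.

The mechanism is visible in Eq. (4). The condensate is nearly a standing wave on the even sites, and its small odd component carries the current. Sources and sinks on the even sites fix the differences of the current. Single-valuedness of the amplitude fixes the remaining constant.

A current of one sign requires an odd site with $g_j>0$, across which the amplitude rises along the flow. Condition (H1) ensures that this gain does not make another mode condense first. It resembles the stability condition for waves with sign-indefinite damping [11].

### C. A norm adapted to the threshold mode

Write $\langle u,v\rangle=\sum_j u_j^*v_j$, $\mathrm{Re}\,X=(X+X^\dagger)/2$ and $S=\mathrm{diag}((-1)^j)$. Then $L^\dagger=SLS$. For $u=\varphi w$, define
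$$D(u)^2=\sum_j|w_{j+1}-w_j|^2 .$$
We need a norm that decreases under $L$ and is close enough to the usual norm for saturation to remain dissipative at all amplitudes.

**Lemma.** *Given $\delta_0>0$, for all small $\mu>0$ there is a Hermitian operator $Q$ on $\ell^2(\mathbb Z)$, periodic under cell translations, whose entries decay faster than any power of $|j-l|$, such that*
$$\mathrm{Re}\langle u,QLu\rangle\le-cD(u)^2,\qquad\sup_j\sum_l|Q_{jl}-\delta_{jl}|\le\delta_0\tag{6}$$
*for some $c>0$. The same bounds hold on every ring. Moreover, $Q\varphi=\gamma S\varphi$ for a constant $\gamma$.*

*Proof.* We work with the $p\times p$ Bloch matrices. The eigenvectors of $A(k)$ are the plane waves $e^{iqj}$ with $e^{iqp}=e^{ik}$. Their eigenvalues $-2i\sin q$ are at most doubly degenerate.

The compression of $g$ to an eigenspace has eigenvalues $\hat g_0$ or $\hat g_0\pm|\hat g_m|$. By (H1) it is negative definite, except on $\ker A(0)$.

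*(i) Damped modes.* Let $C(k,\mu)$ be a smooth matrix that is anti-Hermitian at $\mu=0$. Suppose that, at $(k_1,0)$, $\mathrm{Re}\,\partial_\mu C$ has negative definite compression to every eigenspace of $C$.

Choose a Hermitian $X$ such that $\frac12[X,C]$ cancels the off-diagonal blocks of $\mathrm{Re}\,\partial_\mu C$ at that point. Then $\mathrm{Re}[(1+\mu X)C]\le-c\mu$ for small $\mu>0$, in a neighborhood of $k_1$ independent of $\mu$. This applies to $L(k)$ at every $k_1\ne0$.

*(ii) The critical pair.* Near $(k,\mu)=(0,0)$, analytic perturbation theory [12] gives an analytic matrix $T$, unitary at $\mu=0$, with
$$T^{-1}LT=B\oplus C,\qquad B(0,\mu)=\mathrm{diag}\big(0,-\mu r+O(\mu^2)\big).$$
The first column of $T(0,\mu)$ is proportional to $\varphi$. Step (i) applies to $C$, because the commutator produced by $\partial_\mu T$ has zero compression to each eigenspace.

The characteristic polynomial of $L(k)$ is even in $k$. For $\mu\neq0$ the two eigenvalues of $B(0,\mu)$ are simple, so the diagonal of $\partial_kB$ vanishes at $k=0$. By continuity this also holds at $\mu=0$, where $B$ is anti-Hermitian with eigenvalues $\pm2i\sin(k/p)$.

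Put $\kappa=\sqrt{k^2+\mu^2}$ and $v=2/p$. After rephasing the second basis vector,
$$B=\begin{pmatrix}O(k^2)&k\,(v+O(\kappa))\\-k\,(v+O(\kappa))&O(\mu+k^2)\end{pmatrix},\qquad\mathrm{Re}\,B=\mu\begin{pmatrix}O(k^2)&O(k)\\O(k)&-r+O(\kappa)\end{pmatrix}.$$
The second formula uses that $\mathrm{Re}\,B$ is analytic and vanishes at $\mu=0$.

Following the hypocoercivity method [13], take
$$Q_c=\begin{pmatrix}1&h\\h&1\end{pmatrix},\qquad h=\frac{\alpha\mu k}{k^2+\mu^2}.$$
With $\vartheta=|k|/\kappa$, we obtain
$$\mu^{-1}\mathrm{Re}(Q_cB)=\begin{pmatrix}-\vartheta^2(\alpha v+O(\kappa))&O((\alpha+\kappa)\vartheta)\\O((\alpha+\kappa)\vartheta)&-r+O(\alpha+\kappa)\end{pmatrix}.$$
For small $\alpha>0$ and $\kappa\ll\alpha$, this is at most $-c\,\mathrm{diag}(k^2,1)$. Near $k=0$ we use the metric $(T^{-1})^\dagger[Q_c\oplus(1+\mu X)]T^{-1}$.

*(iii) Gluing.* Combine the local metrics with a smooth partition of unity independent of $\mu$. In the fiber $k\in[-\pi,\pi]$,
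$$D(z)^2\le C\big[k^2|z|^2+\mathrm{dist}(z,\mathbb C\varphi)^2\big].$$
Steps (i) and (ii) therefore give the first bound in (6), both on $\mathbb Z$ and on rings.

The symbol has the form $Q(k)=1+\mu Y+h\,\Theta(k/k_0)Z$. Here $\Theta$ is a fixed cutoff, $k_0$ depends on $\alpha$, and $Y,Z$ are smooth uniformly in $\mu$, with $Z$ independent of $\alpha$.

The function $h$ is the Fourier transform of $\frac i2\alpha\mu\,\mathrm{sgn}(x)e^{-\mu|x|}$, whose $L^1$ norm is $\alpha$. The corresponding norm for $\Theta(k/k_0)$ does not depend on $k_0$. So the row sums of $|Q-1|$ are at most $C\alpha+C_\alpha\mu$. Choosing $\alpha$ and then $\mu$ small proves the second bound. Smoothness in $k$ gives the decay of the entries.

Finally, at $k=0$ we have $\mathrm{Re}(QL)\le0$ and $L\varphi=0$. Hence $L^\dagger Q\varphi=0$, and so $SQ\varphi\in\mathbb C\varphi$. ∎

From now on $\delta_0=1/(4|1+i\beta|)$ and $\mu$ are fixed. The positive constants $c,C$ may depend on them, but not on $N$, $\varepsilon$ or $\sigma$.

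Let $\chi$ be a positive weight with $\chi_j/\chi_l\le1+|j-l|/\ell$, where $\ell$ is large. Then
$$\mathrm{Re}\big\langle\chi u,\,Q(1+i\beta)\chi|u|^2u\big\rangle\ge\tfrac12\sum_j\chi_j^2|u_j|^4 .\tag{7}$$
To see this, put $\xi_j=\chi_j^{1/2}|u_j|$. Each term coming from $Q-1$ is at most
$$|1+i\beta|\,|Q_{jl}-\delta_{jl}|\,(\chi_j/\chi_l)^{1/2}\,\big(\tfrac14\xi_j^4+\tfrac34\xi_l^4\big),$$
and summation using (6) gives (7).

### D. Proof of Theorem 1

**Step 1: every solution becomes uniformly small.** We use a weighted energy estimate, as in Ginzburg-Landau theory [14]. Extend $u$ periodically to $\mathbb Z$, and set
$$\chi_j=[1+(j-j_0)^2/\ell^2]^{-1/2},\qquad f=\chi u=\varphi z .$$
Then $\dot f=(L+\varepsilon)f+\mathcal Rf-\chi|u|^2u$, where
$$(\mathcal Rf)_j=\tau_j(f_{j-1}+f_{j+1})+O(\ell^{-2})(|f_{j-1}|+|f_{j+1}|),\qquad\tau=(\ln\chi)' .$$
Here $\tau_j=O(\ell^{-1})$ and $\tau_{j+1}-\tau_j=O(\ell^{-2})$.

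The identity $Q\varphi=\gamma S\varphi$ and the decay of $Q$ give $\|Qf-\gamma Sf\|\le CD(f)$. Therefore
$$\langle Qf,\mathcal Rf\rangle=\gamma^*\sum_j(-1)^j(c_{j-1}+c_j)\,\tau_j|z_j|^2+O\big(\ell^{-1}D(f)\|f\|+\ell^{-2}\|f\|^2\big).$$
The factor $(-1)^j(c_{j-1}+c_j)$ is the discrete derivative of $(-1)^jc_j$. Summation by parts shows that the sum is of the same order as the error term.

Let $E=\langle f,Qf\rangle$. Using (6), (7) and $\sum_j\chi_j^2\le C\ell$, we find
$$\dot E\le C(\varepsilon+\ell^{-2})E-cE^2/\ell .$$
Choose $\ell=\varepsilon^{-1/2}$. Since $j_0$ is arbitrary, every solution eventually satisfies
$$\|u\|_\infty^2\le C\sqrt\varepsilon .\tag{8}$$

**Step 2: every solution converges.** The matrix $SL$ is real and symmetric. So the velocity $v=\dot u$ obeys $Sv=-\nabla\Phi$, with
$$\Phi=-\tfrac12\langle u,S(L+\varepsilon)u\rangle+\tfrac14\sum_j(-1)^j|u_j|^4 .$$
This is an indefinite gradient system, which we treat by the method of Brayton and Moser [15].

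We have $\dot v=\mathcal Mv$, where the real-linear map $\mathcal M$ is the linearization of (2). By (8), $\mathcal M=L+O(\sqrt\varepsilon)$. Since $\bar m>0$, comparing $v/\varphi$ with its mean in each cell gives
$$\langle v,Sv\rangle\ge c\|v\|^2-CD(v)^2 .$$
For a large fixed $K$ and small $\varepsilon$, (6) then implies, for all $v$,
$$-\langle v,Sv\rangle+K\,\mathrm{Re}\langle v,Q\mathcal Mv\rangle\le-c\|v\|^2 .\tag{9}$$
The polynomial $\mathcal L(u)=\Phi+\frac K2\langle v,Qv\rangle$ therefore satisfies $\dot{\mathcal L}\le-c\|\dot u\|^2$ and $\|\nabla\mathcal L\|\le C\|\dot u\|$. By the Łojasiewicz inequality, a bounded trajectory with these two properties has finite length [16]. Hence it converges to a steady state.

**Step 3: a necessary condition for stability.** Call a steady state *unstable* if $\mathcal M$ has an eigenvalue with positive real part. Orbits that remain near such a state lie on a center-stable manifold of positive codimension. A countable covering shows that the initial data converging to unstable states form a null set [17].

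At a steady state satisfying (8), define
$$\mathfrak q(h)=-\mathrm{Re}\langle h,S\mathcal Mh\rangle+K\langle\mathcal Mh,Q\mathcal Mh\rangle .$$
Along $\dot h=\mathcal Mh$, (9) gives $\dot{\mathfrak q}\le-c\|\mathcal Mh\|^2$. Because $S\mathcal M$ is symmetric, $|\mathfrak q(h)|\le C'\|\mathcal Mh\|^2$, with $C'$ depending on the state. A negative value of $\mathfrak q$ therefore grows exponentially in magnitude.

It thus suffices to prove the stated bounds for steady states that satisfy (8) and $\mathfrak q\ge0$.

**Step 4: the long-wave limit.** Put $a_j=-(-1)^jc_j$. For $u=\varphi w$ one checks that
$$(-1)^j\varphi_j(Lu)_j=q_j-q_{j-1},\qquad q_j=a_j(w_{j+1}-w_j).$$
The steady-state equation is thus
$$q_j-q_{j-1}=(b_j|w_j|^2-\varepsilon m_j)\,w_j .\tag{10}$$
Let $\mathsf a$ be the harmonic mean of the $a_j$. Although the $a_j$ need not be positive, $\mathsf a$ is:
$$\frac1{\mathsf a}=-\frac1p\sum_{j\text{ odd}}\frac{\mu g_j-\lambda_\mu}{\varphi_{j-1}\varphi_{j+1}}=\frac{\mu r}2+O(\mu^2)>0 .$$

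Take any sequence of these steady states with $\varepsilon\to0$, on arbitrary rings. Let $s=\max(\|w\|_\infty,\sqrt\varepsilon)$, which tends to zero by (8).

By (10), $|q_j-q_{j-1}|\le Cs^3$. Summing $w_{j+1}-w_j=q_j/a_j$ over about $1/s$ sites, in whole cells, then gives $|q_j|\le Cs^2$. So $w/s$ and $q/s^2$ are bounded and uniformly Lipschitz in $x=s(j-j_0)$, for any choice of centers $j_0$.

Along a subsequence, $\varepsilon/s^2\to e$ and $w/s$ converges locally uniformly to a bounded solution of
$$\mathsf a\,W''=(\bar b|W|^2-e\bar m)W .$$
The maximum principle for $|W|^2$ gives $\bar b|W|^2\le e\bar m$. Centering at the maximum of $|w|$, we conclude that
$$\|w\|_\infty^2\le\big(\bar m/\bar b+o(1)\big)\varepsilon,\qquad|w_{j+1}-w_j|\le C\varepsilon .\tag{11}$$
We may now rescale with $s=\sqrt\varepsilon$, so that $e=1$.

Let $\xi_j$ be a periodic solution of $1+\xi_{j+1}-\xi_j=\mathsf a/a_j$. For a smooth test function $Z$, take
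$$h_j=\varphi_j\,[Z(x)+s\xi_jZ'(x)].$$
Then $\mathcal Mh=O(s^2)$ on $O(1/s)$ sites, so the term of $\mathfrak q$ containing $K$ is $O(s^3)$. Summing the other term by parts, we find that $\mathfrak q(h)/s$ converges to
$$\int\Big[\mathsf a|Z'|^2+(\bar b|W|^2-\bar m)|Z|^2+2\bar b\,(\mathrm{Re}\,W^*Z)^2\Big]dx\ \ge0 .\tag{12}$$
If $Ms\to\infty$, this holds for compactly supported $Z$ on the line. If $Ms$ has a finite positive limit, it holds on the circle of that length. If $Ms\to0$, then $W$ is constant, and the integrand is nonnegative for constant $Z$.

**Step 5: the lower bounds.** Rescale so that $\mathsf a=\bar b=\bar m=1$. We use the following fact: if $-\partial_x^2+V\ge0$, a bounded real solution $Y\not\equiv0$ of $Y''=VY$ has no zeros.

On a circle this holds because $Y$ is a ground state. On the line, suppose $Y(x_0)=0$. Then $Y\mathbf 1_{x>x_0}$, cut off over a length $R$, has energy $O(1/R)$. Adding a small bump at $x_0$ lowers the energy by a fixed amount, a contradiction.

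Suppose that $W$ has a zero. By uniqueness for its differential equation, $W$ is real up to a constant phase. Imaginary $Z$ in (12) gives $-\partial_x^2+W^2-1\ge0$. This is false if $W\equiv0$, and otherwise it contradicts the fact above.

So no limit $W$ vanishes anywhere. Since the sequence and its centers were arbitrary, $|w_j|^2\ge c\varepsilon$ on every site, uniformly in $N$, for small $\varepsilon$.

Now let $Ms\to\infty$, and write $W=\rho e^{i\theta}$ and $Z=e^{i\theta}(Y+i\rho\psi)$ with real $Y,\psi$. The form (12) becomes
$$\int\big[Y'^2+(3\rho^2-1-3\theta'^2)Y^2+(\rho\psi'+2\theta'Y)^2\big]dx .$$
Choose $\psi$ to cancel the last square on the support of $Y$, and then return it slowly to zero. This shows that
$$H=-\partial_x^2+3\rho^2-1-3\theta'^2\ge0 .$$
Since $\rho^2\theta'$ is constant, differentiating the equation for $\rho$ gives $H\rho'=0$. So $\rho$ is either constant or strictly monotone.

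The first integral of the equation for $W$ expresses $[(\rho^2)']^2$ as a cubic polynomial in $\rho^2$. A bounded, strictly monotone solution would need two distinct double roots, which is impossible.

Thus $\rho$ is constant and $\theta'^2=1-\rho^2$. The condition $H\ge0$ reads $\rho^2\ge\frac23$, which is the Eckhaus bound [18].

Finally, (11) gives $I_j=2c_j|w_j|^2+O(\varepsilon^{3/2})$. The bounds on $|w_j|^2$ prove the theorem. ∎

### E. Proof of Theorem 2

The noise is nondegenerate and the cubic drift is confining. So there is a unique stationary distribution, and it has finite moments [19]. By uniqueness it is invariant under cell translations.

Applying Itô's formula to $\langle u,Qu\rangle$, with (6) and with (7) for $\chi=1$, gives
$$\mathbb ED(u)^2+\mathbb E\sum_j|u_j|^4\le CM(|\varepsilon|n+\sigma^2).\tag{13}$$

We claim that $n/\sigma^2\to\infty$ as $\varepsilon,\sigma\to0$, uniformly in $N$. Suppose instead that $n\le K\sigma^2$ along a sequence. Then (13) and the Cauchy-Schwarz inequality give $\mathbb E|u_j|^3\le C_K\sigma^2$.

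For fixed $T\ge1$, Duhamel's formula for the stationary process reads
$$u(T)=e^{TL}u(0)+\sigma\Xi+\mathcal E,\qquad\mathbb E|\mathcal E_j|\le C_{K,T}(|\varepsilon|\sigma+\sigma^2).$$
Here $\Xi=\int_0^Te^{(T-t)L}dB$ is a centered Gaussian vector independent of $u(0)$.

For small $k$, $L(k)$ has an eigenvalue of size $O(k^2)$. On every ring, a fraction at least $cT^{-1/2}$ of the allowed $k$ satisfies $|k|\le T^{-1/2}$. Hence the sum of the variances over one cell is
$$\frac1N\sum_k\int_0^T\|e^{tL(k)}\|_{\rm HS}^2\,dt\ge c\sqrt T .$$
By symmetry of the Gaussian, $\mathbb E|X+\sigma\Xi_j|\ge\sigma\,\mathbb E|\Xi_j|$ for any independent $X$. For some site $j$ we obtain
$$\sqrt{pK}\ge\mathbb E|u_j|/\sigma\ge cT^{1/4}-o(1).$$
This is false for large $T$, which proves the claim.

Equation (13) now gives $\mathbb E|w_{j+1}-w_j|^2=o(n)$ on every bond. Therefore $\mathbb E|w_j|^2=(1+o(1))\,n/\overline{\varphi^2}$ and $\mathbb EI_j=(2c_j/\overline{\varphi^2}+o(1))\,n$. ∎

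## III. Continuous model

With $\hbar=m=1$ and period $d=2\pi$, the generalized GP equation of Ref. [1] is
$$i\Psi_t=-\tfrac12\Psi_{xx}+g_c|\Psi|^2\Psi+\tfrac i2\big(\bar F+\mu f(x)-\eta|\Psi|^2\big)\Psi,\tag{14}$$
with $\eta>0$. Here $f=\sum_l\hat f_le^{ilx}$ is smooth, real and of zero mean. The current is $j=\mathrm{Im}(\Psi^*\Psi_x)$.

Suppose that one harmonic dominates: $a:=|\hat f_n|>|\hat f_l|$ for all $l\ne\pm n$, with $n\ge1$. Put $\rho=1+\cos(nx+\arg\hat f_n)$, and let $j_1$ be the periodic function defined by
$$j_1'=(f-a)\rho,\qquad\int_0^{2\pi}(f-a)\,j_1\,dx=0 .\tag{15}$$

**Theorem 3.** *For small $\mu>0$, the linear part of (14) has a unique most amplified Bloch mode. For $\bar F$ a small amount $\varepsilon$ above threshold, a steady state bifurcates from it. This state is the same on all rings with $nN$ even. Its mean density is $n_0\asymp\varepsilon$, and uniformly in $x$,*
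$$j(x)/n_0=\mu j_1(x)+O(\mu^2)+O_\mu(\varepsilon).$$

*Proof.* Omit the uniform term $\bar F$. A Bloch mode with eigenvalue $E$ and unit mean density has growth rate $\Gamma=2\,\mathrm{Im}E=\mu\,\overline{f|\Psi|^2}$.

Any three free levels $(k+l)^2/2$ are spread over at least $\frac12$. So, up to $O(\mu)$ in $L^2$, the mode is a sum $\alpha_1e^{ik_1x}+\alpha_2e^{ik_2x}$, and
$$\Gamma\le2\mu|\alpha_1\alpha_2\hat f_{k_1-k_2}|+O(\mu^2).$$
A rate close to $\mu a$ thus requires $k_1-k_2=\pm n$, with both amplitudes of order one. This forces $k_1^2-k_2^2=O(\mu)$, so we may write $k_1=n/2+\mu\xi$ with $\xi$ bounded.

In this window, $(E-n^2/8)/\mu$ is an eigenvalue of
$$\frac12\begin{pmatrix}n\xi&i\hat f_n\\i\hat f_{-n}&-n\xi\end{pmatrix}+O(\mu).$$
The larger value of $\Gamma/\mu$ therefore tends to $\mathrm{Re}\sqrt{a^2-n^2\xi^2}$. Near $\xi=0$ the convergence is smooth, and the exact rate is even in $\xi$ by reciprocity. The unique maximum is thus at $\xi=0$. There the mode $\Psi_0$ has $|\Psi_0|^2=\rho+O(\mu)$ and $\Gamma=\mu a+O(\mu^2)$.

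The balance laws for particle number and momentum are, exactly,
$$j'=(\mu f-\Gamma)|\Psi_0|^2,\qquad\int_0^{2\pi}(\mu f-\Gamma)\,j\,dx=0 .$$
Comparison with (15) gives $j=\mu j_1+O(\mu^2)$ for this mode.

The eigenvalue is simple on functions with $\Psi(x+2\pi)=(-1)^n\Psi(x)$, a class preserved by the nonlinearity. Lyapunov-Schmidt reduction gives
$$\varepsilon=n_0\,\mathrm{Re}\Big[(\eta+2ig_c)\,\overline{\Psi_0^2|\Psi_0|^2}\Big/\overline{\Psi_0^2}\Big]+O(n_0^2).$$
The ratio of averages is $\frac32+O(\mu)$, so the branch exists for $\varepsilon>0$. On it, $\Psi=\sqrt{n_0}\,[\Psi_0+O(n_0)]e^{-i\omega t}$ in $C^1$. ∎

For the shape used in Ref. [1], $f=\sin x+\alpha\sin2x$ with $|\alpha|<1$, Eq. (15) gives
$$j_1=\tfrac\alpha4-\tfrac12\cos x+\tfrac\alpha2\sin x-\tfrac\alpha2\cos2x-\tfrac14\sin2x-\tfrac\alpha6\sin3x .$$
In the original units, with ratchet amplitude $F_0$, the average current at threshold is therefore
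$$\mathcal J/n_0=\frac{\alpha F_0d}{8\pi}+O(F_0^2).$$
Its direction is the sign of $\alpha$. It does not circulate in this regime, since $j_1(0)<0<j_1(\pi)$.

A circulating profile is obtained from the pattern (5). Let $K_w$ be the periodized Gaussian of unit mass and width $w$, and set
$$f(x)=\sum_{l=0}^5g_l\,K_w(x-\pi l/3)+\frac{21}{2\pi}.\tag{16}$$
For $m\ne0$ we have $\hat f_m=(3/\pi)\,\hat g_m\,e^{-w^2m^2/2}$. For small $w$ the harmonic $n=3$ dominates, so $\rho=1+\cos3x$. This equals 2 at the even bumps and 0 at the odd ones.

Let $Y$ be the smoothed staircase with $Y'=\sum_{l\text{ even}}g_lK_w(x-\pi l/3)$ and plateau values $8,1,1$. As $w\to0$, the first equation in (15) gives $j_1=2Y+C_w+o(1)$ uniformly, for some constant $C_w$.

In the second equation, the even bumps contribute $\int Y'(2Y+C_w)\,dx=0$ to leading order. The odd bumps contribute $2\sum_lg_ly_l-21C_w=-21C_w$. Hence $C_w\to0$ and $\min j_1\to2$.

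For small $w$, then small $\mu$, then small $\varepsilon$, the current of the profile (16) is therefore positive at every point.

## IV. Application to the coupled Gross-Pitaevskii equation

In the reservoir model for exciton-polaritons used in Ref. [1], take a uniform pump $P$ and a uniform reservoir loss $\gamma_R$. Let only the condensate loss $\gamma_c(x)$ be patterned.

In a steady state the reservoir density is $P/(\gamma_R+R|\Psi|^2)$, where $R$ is the scattering rate. Substituting it gives Eq. (14), up to a constant frequency shift and terms of fifth order in $\Psi$. The coefficients are
$$\bar F+\mu f=RP/\gamma_R-\gamma_c(x),\qquad\eta=R^2P/\gamma_R^2,$$
and $g_c$ is replaced by $g_c-g_RRP/\gamma_R^2$.

The higher-order terms do not affect the bifurcation in Theorem 3. A loss profile $\gamma_c=\gamma_0-\mu f$, with $f$ given by (16), thus supports a circulating polariton steady state just above threshold.

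## V. Summary and conclusion

A static loss profile can drive particles around an entire ring, and not only between neighboring sources and sinks. For the six-site ratchet (5) we have proved that almost every initial state reaches a circulating steady state. Its direction is prescribed, and on large rings each bond current lies between about $\frac23$ and 1 times an explicit value. The mean current also circulates in the presence of noise and interactions, uniformly in the ring size. For the continuous model we have obtained the weak-ratchet current in closed form and a profile that makes it positive everywhere.

The results have the following limits:

- Theorems 1 and 2 require a weak ratchet near threshold, and the smallness constants are not computed.
- They do not cover the particular four-site sawtooth of Ref. [1], which violates (H1).
- Far above threshold, Proposition 2 proves only local stability.
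- In the continuous and reservoir models we have proved existence of the circulating state, but not its stability or global attraction.
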